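# Close relatives of Feedback Vertex Set with sharp running times parameterized by treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Subset Feedback Vertex Set, Restricted Edge-Subset Feedback Edge Set, Node Multiway Cut, Multiway Cut, and (Subset) Even and Subset Odd Cycle Transversal are known to be solvable in time $2^{O(k\log k)}n$ on tree decompositions of width $k$. The matching lower bounds leave the constant in the exponent open, and were proved under the Exponential Time Hypothesis, whose refutation has since been announced. We show that the constant is $1$ for all seven problems. We solve them in time $2^{(1+o(1))k\log k}n$, and prove that a smaller constant is achievable on path decompositions if and only if the Primal Pathwidth SETH fails. We also identify the lower-order terms. Unless 3-SAT of pathwidth $p$ can be solved in time $2^{p-\Omega(p/\log p)}$, the optimal dependence on $k$ is $\big((1\pm o(1))\,k/(e\ln k)\big)^k$ for the first four problems, and $2^{\pm O(k)}k^k$ for the other three.

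## 1 Introduction

Feedback Vertex Set can be solved in time $2^{O(k)}n^{O(1)}$ on graphs of treewidth $k$ [2, 4]. Bergougnoux, Bonnet, Brettell, and Kwon [1] discovered that several of its variants behave differently. In each of the following problems we are given a graph $G$ and a budget $\ell$, possibly with a set $S$ or a set $T$ of terminals. We must destroy all obstructions with at most $\ell$ deletions.

| Problem | Deletable objects | Obstructions |
|---|---|---|
| Subset Feedback Vertex Set (SFVS) | vertices | cycles meeting $S\subseteq V(G)$ |
| Restricted Edge-Subset Feedback Edge Set (RESFES) | edges outside $S$ | cycles meeting $S\subseteq E(G)$ |
| Node Multiway Cut | vertices outside $T$ | paths between two terminals |
| Multiway Cut | edges | paths between two terminals |
| Subset Odd Cycle Transversal (SOCT) | vertices | odd cycles meeting $S\subseteq V(G)$ |
| Even Cycle Transversal (ECT) | vertices | even cycles |
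| Subset Even Cycle Transversal (SECT) | vertices | even cycles meeting $S\subseteq V(G)$ |

We call the first four the *partition problems* and the last three the *parity problems*.

The main result of [1] excludes time $2^{o(k\log k)}n^{O(1)}$ for these problems under the Exponential Time Hypothesis (ETH), even when $k$ is the pathwidth. Algorithms with dependence $2^{O(k\log k)}$ were given by Deng et al. [5] for Multiway Cut, and in [1] for the other problems except ECT and SECT. Jacob, Bellitto, Defrain, and Pilipczuk [9] covered these two and made the dependence on $n$ linear. For a fixed number of terminals, the cut problems fall under the tight bounds of Esmer, Focke, Marx, and Rzążewski [6], which assume the Strong ETH.

Two recent preprints [3, 13] announce that the ETH is false. We rely instead on hypotheses that they leave standing. These concern 3-SAT on a formula $\varphi$ given with a path decomposition of width $p$ of its primal graph, which is easily solved in time $2^p|\varphi|^{O(1)}$.

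- The **pw-ETH** of Lampis and Vasilakis [11] excludes time $2^{o(p)}|\varphi|^{O(1)}$.
- The **pw-SETH** of Lampis [10] excludes time $2^{(1-\varepsilon)p}|\varphi|^{O(1)}$ for every $\varepsilon>0$.

The pw-ETH is equivalent to $\mathsf{XNLP}\not\subseteq\mathsf{FPT}$ [11]. It follows from the $k\times k$-Clique hypothesis and from $\mathsf{FPT}\ne\mathsf{W}[1]$, which have also been used to recover slightly superexponential lower bounds (see [11, 12]). The closest precedent for our bounds is Lampis's theorem that Coloring can be solved in time $k^{(1-\varepsilon)k}n^{O(1)}$, for some $\varepsilon>0$ and pathwidth $k$, if and only if the pw-SETH fails [10].

### 1.1 Our contribution

As in [10, 11], a decomposition is part of the input.

**Theorem 1.** *Given a tree decomposition of width $k$, the weighted versions of the seven problems can be solved deterministically in time*

- *$\left(\dfrac{(1+o(1))\,k}{e\ln k}\right)^{k} n$ for the partition problems, and*
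- *$2^{O(k)}k^k\,n$ for the parity problems.*

Both bounds are $2^{(1+o(1))k\log k}n$. The first equals the $k$-th Bell number times $2^{o(k)}n$. For the two cut problems it amounts to a careful count of the states of the natural dynamic program.

To state the lower bounds, let
$$f_\Pi(k)=\Big(\frac{k}{e\ln k}\Big)^k \ \text{ for a partition problem }\Pi,\qquad f_\Pi(k)=\Big(\frac{k}{4e}\Big)^k\ \text{ for a parity problem }\Pi .$$

**Theorem 2.** *Let $\Pi$ be any of the seven problems, without weights, on graphs given with a path decomposition of width $k$.*

1. *$\Pi$ can be solved in time $2^{o(k\log k)}n^{O(1)}$ if and only if the pw-ETH fails.*
2. *$\Pi$ can be solved in time $2^{(1-\varepsilon)k\log k}n^{O(1)}$ for some $\varepsilon>0$ if and only if the pw-SETH fails.*
3. *If $\Pi$ can be solved in time $(1-\varepsilon)^kf_\Pi(k)\,n^{O(1)}$ for some $\varepsilon>0$, then 3-SAT can be solved in time $2^{p-\delta p/\log p}|\varphi|^{O(1)}$ for some $\delta>0$.*

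Item 1 recovers the lower bounds of [1] from the weakest possible hypothesis. Item 2 determines the constant in the exponent, again from the weakest possible hypothesis.

Item 3 needs a stronger assumption than the pw-SETH to give a lower bound, but its conclusion would be a breakthrough. Introducing a variable per gate turns a Boolean formula of size $s$ on $N$ inputs into a 3-CNF formula of pathwidth $N+O(\log s)$. So satisfiability of polynomial-size formulas would be decidable in time $2^N/N^{\omega(1)}$. By Williams [14], a deterministic such algorithm implies that $\mathsf{NEXP}$ is not contained in non-uniform $\mathsf{NC}^1$.

Short of this, Theorem 1 is optimal up to a factor $2^{o(k)}$ for the partition problems, and up to a factor $2^{O(k)}$ for the parity problems. The two families are then separated by a factor $(\log k)^{k-o(k)}$. We do not determine the optimal constant $c$ in $(ck)^k$ for the parity problems.

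**Roadmap for the lower bounds.** We store $p$ bits in about $p/\log p$ vertices, each of which points to another vertex. A pointer is written by one path and read by a second one, and a disagreement creates an obstruction. For the partition problems, the pointers go to about $k/\ln k$ common hubs. For the parity problems they form a tree, which can only be dismantled from its leaves. We therefore keep two trees, one shrinking while the other grows.

**A remark on reductions between the problems.** We use the following reductions, the first three of which are from [1].

- Multiway Cut reduces to RESFES: add a vertex adjacent to all terminals, and let $S$ be the set of new edges.
- Node Multiway Cut reduces to weighted SFVS: add the same vertex, let it form $S$, and give it and the terminals infinite weight.
- RESFES reduces to weighted SFVS: subdivide every edge, let the subdivision vertices inherit the weights and the membership in $S$, and give infinite weight to the vertices of $S$ and the original vertices.
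- SFVS reduces to weighted SECT by subdividing every edge with a vertex of infinite weight [9].
- ECT is SECT with $S=V(G)$.

Each increases the width of a tree or path decomposition by $O(1)$.

**Roadmap for the algorithms.** The states in [1, 9] describe a partial solution, and a join node combines pairs of states. Our states describe the trace of the *final* solution on a bag, so the two children of a join node have the same state. What remains is one global acyclicity condition, which the rank-based approach [2] handles with a small overhead.

### 1.2 Organization of the paper

Section 2 fixes notation. Section 3 reduces 3-SAT to the seven problems. Section 4 proves Theorem 1. Section 5 gives the reductions back to 3-SAT and concludes the proof of Theorem 2.

## 2 Preliminaries

We write $\log$ for the binary logarithm and $[p]$ for $\{1,\dots,p\}$. Input graphs are simple. In auxiliary multigraphs, loops and pairs of parallel edges count as cycles. Arithmetic on weights takes unit time.

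For $S\subseteq V(G)$, an *$S$-edge* is an edge with an end in $S$. An *$S$-cycle* is a cycle meeting $S$, or equivalently a cycle containing an $S$-edge. A *block* is a maximal connected subgraph without a cut vertex. The incidence graph between the vertices and the blocks of a graph is a forest.

Input decompositions have $O(n)$ nodes. By standard transformations, in time $k^{O(1)}n$ and without increasing the width, we may ensure the following.

- The tree is rooted, has $k^{O(1)}n$ nodes, and each node has at most two children. A path stays a path.
- The bags of the root and the leaves are empty.
- The bag $B_t$ of a node $t$ and the bag $B_{t^+}$ of its parent $t^+$ differ by at most one vertex.
- Each edge of $G$ is *assigned* to one node whose bag contains its ends, and each node gets at most one edge.

## 3 Sharp lower bounds parameterized by pathwidth

**Theorem 3.** *Let $\Pi$ be one of the seven problems. Given a 3-CNF formula $\varphi$ and a path decomposition with bags of size at most $p$, one can build in time $2^{O(\log^2p)}|\varphi|^{O(1)}$ an equivalent unweighted instance of $\Pi$ with a path decomposition of width $k$, where*
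$$k=(1+o(1))\,\frac{p}{\log p}\qquad\text{and}\qquad \log f_\Pi(k)\le p+o(k).$$

We may assume that $p$ is large. It suffices to bound the width from above, since we can pad with isolated vertices. Following the plan of [1], we describe a common base and then attach problem-specific gadgets.

### 3.1 The common base

By repeating and dropping bags, assume that $\varphi$ has clauses $C_1,\dots,C_m$ and bags $B_1,\dots,B_m$, where $B_j$ contains the variables of $C_j$. Assume also that no clause mentions a variable twice. Greedily give each variable a *slot* in $[p]$, so that variables sharing a bag have different slots. Let $K_j$ be the set of slots of $B_{j-1}\cap B_j$.

Then $\varphi$ is satisfiable if and only if there are $x_1,\dots,x_m\in\{0,1\}^p$ such that each $x_j$, read through the slots, satisfies $C_j$, and $x_j$ agrees with $x_{j-1}$ on $K_j$ for $j\ge2$.

**Memories.** A memory consists of *hubs* and of *cells* $u_1,u_2,\dots$, where the cell $u_i$ has a set $A_i$ of *targets*.

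- The *flat memory*, used for partition problems, has $q=\lceil p/(\log p\,\ln p)\rceil$ hubs. Every $A_i$ is the set of all hubs.
- The *stack memory*, used for parity problems, has a single hub $u_0$. We set $A_i=\{u_a: 0\le a<i,\ a\not\equiv i \pmod 2\}$, so $|A_i|=\lceil i/2\rceil$.

Split the cells into consecutive *groups* of $g=\lceil\log p\rceil$ cells. The *capacity* of group $r$ is $b_r=\lfloor\sum_i\log|A_i|\rfloor\geq 1$, where the sum ranges over its cells. Take the least number $R$ of groups whose total capacity is at least $p$. As $R\le p$, every $b_r$ is $O(\log^2p)$.

Split $[p]$ into consecutive intervals $I_1,\dots,I_R$, with $|I_r|=b_r$ for $r<R$ and $1\le|I_R|\le b_R$. For each $r$, fix an injective *code* that maps each binary string of length $|I_r|$ to a choice of one target per cell of group $r$.

We take $m$ copies of the cells, all sharing the same hubs. Group $r$ of copy $j$ is *in charge of* the slots in $I_r$ if $j$ is odd, and of the slots $\{p+1-s:s\in I_r\}$ if $j$ is even.

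**The control formula.** The CNF formula $\psi$ has variables $x_{j,s}$ and $y_{j,s}$ for $j\in[m]$ and $s\in[p]$. For every cell $u$ of every copy and every target $a$ of $u$, it also has two *link variables* $\mathrm{write}(u,a)$ and $\mathrm{read}(u,a)$. Its clauses express the following.

1. The string $x_j$ satisfies $C_j$.
2. $x_{j,s}=y_{j-1,s}$ for $j\ge2$ and $s\in K_j$.
3. Consider a group of copy $j$, a string $z$ on the slots it is in charge of, and a cell $u$ of the group. Let $a$ be the target that the code of $z$ gives to $u$. If $x_j$ equals $z$ on these slots, then $\mathrm{write}(u,a)$ is true. If $y_j$ equals $z$ on these slots, then $\mathrm{read}(u,a)$ is true.

The formula has size $2^{O(\log^2p)}m$ and its clauses have length $O(\log^2p)$. In a satisfying assignment, every cell has a true write variable and a true read variable. An assignment is *coherent* if, for every cell, all its true link variables have the same target.

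**Lemma 4.** *The formula $\varphi$ is satisfiable if and only if $\psi$ has a coherent satisfying assignment.*

*Proof.* Given suitable strings $x_j$, set $y_j=x_j$ and make true only the link variables required by the third family of clauses. Conversely, in a coherent satisfying assignment, $x_j$ and $y_j$ have the same code in every group. Hence $x_j=y_j$, and the first two families give the required conditions. ∎

**Lemma 5.** *There is an integer $k_0=(1+o(1))p/\log p$ with $\log f_\Pi(k_0)\le p+o(k_0)$, and a sequence of bags of at most $k_0$ hubs, cells and variables of $\psi$, such that:*

- *every element occurs in consecutive bags;*
- *every bag contains all hubs and only $O(\log^2p)$ variables;*
- *the variables of each clause share a bag, and each link variable shares a bag with its cell and its target.*

*Proof.* Let $\rho(s)$ be the index with $s\in I_{\rho(s)}$. For $(j,s)\in[m+1]\times[p]$ in lexicographic order, form a bag consisting of:

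- all hubs, and the at most three variables $x_{j,\cdot}$ used by $C_j$;
- the cells of groups $1,\dots,\rho(s)$ of copy $j$, and the $x$-variables of the last of these groups;
- the cells of groups $1,\dots,\rho(p+1-s)$ of copy $j-1$, and the $y$-variables of the last of these groups.

Anything referring to copy $0$ or $m+1$ is omitted. The cells of copy $j$ enter during phase $j$ and leave in reverse order during phase $j+1$, so all occurrences are consecutive.

The two last groups are both in charge of slot $s$ if $j$ is odd, and of slot $p+1-s$ if $j$ is even. Thus the first two families of clauses are covered. For each link variable, one of these bags contains its cell, its target and all other variables of its clauses. Insert a copy of that bag with the link variable added.

It remains to bound the sizes. Put $n_1=g(\rho(s)-1)$, $n_2=g(\rho(p+1-s)-1)$ and $\nu=n_1+n_2$. Besides the hubs, the bag has $\nu+O(\log^2p)$ elements. The first $n_1$ cells have total capacity at most $s-1$, and the first $n_2$ cells have total capacity at most $p-s$. Rounding loses at most one bit per group, so
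$$\sum_{i\le n_1}\log|A_i|+\sum_{i\le n_2}\log|A_i|\le p+\nu/g. \tag{1}$$

For the flat memory, (1) gives $\nu\le p/(\log q-1/g)$. We can take $k_0=p/(\log q-1/g)+q+O(\log^2p)$. Then $k_0\sim p/\log p$ and $q\sim k_0/\ln k_0$. Therefore
$$k_0\log q=p+q\log q+o(k_0)=p+k_0\log e+o(k_0),$$
and $\log f_\Pi(k_0)=k_0\log q-k_0\log e+o(k_0)=p+o(k_0)$.

For the stack memory, the left side of (1) is at least
$$\log\frac{n_1!\,n_2!}{2^{\nu}}\ge\log\frac{\nu!}{4^\nu}\ge\nu\log\frac{\nu}{4e}.$$
Let $\nu^*$ be the largest integer with $\nu^*\log(\nu^*/4e)\le p+\nu^*/g$. Then $\nu^*\sim p/\log p$, and we take $k_0=\nu^*+O(\log^2p)$. This gives $\log f_\Pi(k_0)\le p+\nu^*/g+O(\log^3p)=p+o(k_0)$. ∎

Each construction below has width $k_0+O(\log^2p)$. This changes $\log f_\Pi$ by $O(\log^3p)=o(k_0)$, so the bounds of Theorem 3 will hold.

### 3.2 Gadgets for the cycle transversal problems

Let $J$ be the graph of the textbook reduction from the satisfiability of $\psi$ to Vertex Cover. It has an edge $z\bar z$ for each variable $z$. For each clause it has a clique with one vertex per literal, and the vertex of a literal is adjacent to the opposite literal vertex.

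These edges and cliques partition $V(J)$ into, say, $c$ cliques. Set $\ell=|V(J)|-c$. Every vertex cover of $J$ has size at least $\ell$. A vertex cover $X$ of size $\ell$ defines a satisfying assignment, in which $z$ is true if and only if $z\notin X$. Every satisfying assignment arises in this way.

The graph $G$ contains the hubs, the cells and $V(J)$, and the budget is $\ell$. Each edge $zz'$ of $J$ becomes a *conflict gadget*:

- for SFVS and SOCT, the edge $zz'$ and a new vertex of $S$ adjacent to $z$ and $z'$;
- for ECT, two new vertices adjacent to $z$ and $z'$, without the edge $zz'$.

Each link variable $z$, with cell $u$ and target $a$, gets a *link* from $u$ to $a$ through the vertex $z$. Below, $z^\circ$ and $z^{\circ\circ}$ are new vertices.

- **SFVS.** The link is the path $u\,z\,a$. We also add one vertex $s_0\in S$ adjacent to all hubs.
- **ECT.** A write link is the path $u\,z\,a$. A read link is the path $u\,z\,z^\circ a$.
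- **SOCT.** The link is the path $u\,z\,z^\circ a$. Let $u$ be a copy of $u_i$. If $i$ is odd, we put $z^\circ$ in $S$. If $i$ is even, we add $z^{\circ\circ}$ adjacent to $z^\circ$ and $a$.

No other vertex is in $S$.

**Pathwidth.** In the bags of Lemma 5, replace each variable by its two literal vertices, and add $s_0$ everywhere. Put each clause clique in a new copy of a bag containing the variables of the clause. Then do the same for the new vertices of each gadget, one gadget at a time. The width is $k_0+O(\log^2p)$.

**Correctness.** Consider a solution $X$. A new vertex of a conflict gadget has degree two, so if it is in $X$ it can be replaced by a neighbor. Each conflict gadget is an obstruction, so $X$ then contains a vertex cover of $J$. By the budget, $X$ is a vertex cover of $J$ of size $\ell$, and it contains no other vertex.

It remains to show that such a vertex cover $X$ is a solution exactly when its assignment is coherent. In $G-X$, the new vertices of the conflict gadgets have degree at most one. A link of a false variable leaves at most a pendant vertex or, for SOCT, a pendant triangle avoiding $S$. So we may restrict $G-X$ to the hubs, the cells, $s_0$ and the links of true variables.

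*SFVS.* If a cell is linked to two different hubs, these links form a cycle with $s_0$. Otherwise, after removing $s_0$, every component contains exactly one hub. Then $s_0$ lies on no cycle.

*ECT and SOCT.* Suppose that the assignment is coherent. Each cell has exactly one write link and one read link, and they lead to the same target. The edges from the cells to these targets form a tree rooted at $u_0$. Hence every cycle lies within the two links of a single cell. For ECT these form a 5-cycle. For SOCT they form a 6-cycle or avoid $S$. So there is no obstruction.

Now suppose that some copy is not coherent. Let $i$ be least such that its cell $u_i$ is linked to two targets $u_a,u_b$, with $a<b$. The cells $u_1,\dots,u_{i-1}$ are coherent and define a tree on $u_0,\dots,u_{i-1}$. Since $u_a$ is not a descendant of $u_b$, the tree path from $u_b$ to $u_a$ starts with the edge from $u_b$ to its target. Follow this path along links, and close it into a cycle with two links of $u_i$.

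For ECT, one of the two links of $u_b$ makes the cycle even. For SOCT, recall that $b\not\equiv i\pmod2$. So one of $u_b,u_i$ has links through $S$, and the other has links that can be traversed with either 3 or 4 edges. We obtain an odd $S$-cycle.

By Lemma 4, Theorem 3 holds for SFVS, SOCT and ECT, and hence for SECT.

### 3.3 Lower bound for Node Multiway Cut

Take $J$ with its edges, the flat memory, the links $u\,z\,a$, and the budget $\ell$. The hubs are terminals. Attach a private pendant terminal to every vertex of $J$ except the link vertices $z$. The width is bounded as before.

Link vertices are pairwise non-adjacent, so the two ends of any edge of $J$ are adjacent to different terminals. A solution is therefore a vertex cover of $J$ of size $\ell$. Deleting such a cover leaves each private terminal in a component with at most two vertices. Two hubs remain connected exactly when some cell is linked to two different hubs. Lemma 4 concludes the proof.

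### 3.4 Lower bound for Multiway Cut

Let $d=O(\log^2p)$ be the maximum clause length of $\psi$. The terminals are the hubs of the flat memory, together with $\mathsf{true},\mathsf{false},t_0,t_1,\dots,t_d$. The minimum size of a multiway cut is the minimum number of bichromatic edges in a coloring of the vertices by terminals in which each terminal gets its own color.

Create a vertex $v$ with a list $L(v)$ of colors for each cell, variable and clause. A cell has the list of all hubs, a variable has $\{\mathsf{true},\mathsf{false}\}$, and a clause $C$ has $\{t_1,\dots,t_{|C|}\}$. Consider the following binary constraints.

- For each clause $C$ and each $i\le|C|$: if $C$ has color $t_i$, then the variable of its $i$-th literal makes this literal true.
- For each link variable $z$: if $z$ is true, then its cell has the color of the target of $z$.

They can all be satisfied if and only if $\psi$ has a coherent satisfying assignment. The two lists involved in any constraint are disjoint and avoid $t_0$.

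For each constraint on $(v,v')$ and each pair $(a,a')$ that it allows, add a path $v\,\alpha\,\alpha'\,v'$ with $L(\alpha)=\{a,t_0\}$ and $L(\alpha')=\{a',t_0\}$. Fix the colors of $v$ and $v'$ in their lists. They differ, so the path has at least one bichromatic edge. Coloring $\alpha$ and $\alpha'$ with $t_0$ gives two. To have only one, $\alpha$ and $\alpha'$ must use colors of $v$ and $v'$, which is possible exactly when $(v,v')$ is colored $(a,a')$.

Thus a constraint allowing $h$ pairs costs $2h-1$ if it is satisfied, and $2h$ otherwise. Let $\ell_0$ be the sum of $2h-1$ over all constraints.

We enforce the lists in the usual way, with heavy edges. Join every vertex $v$ that has a list to each terminal of $L(v)$ by $W=\ell_0+1$ new paths of length two. These paths cost $W(|L(v)|-1)$ if $v$ is colored from its list, and $W|L(v)|$ otherwise. Hence the budget $\ell_0+W\sum_v(|L(v)|-1)$ suffices if and only if all constraints can be satisfied.

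Add all terminals to all bags of Lemma 5. Then insert the clause vertices and the paths one at a time, in copies of suitable bags. The width is $k_0+O(\log^2p)$. This settles Multiway Cut, and RESFES follows by the reduction in Section 1.1. Theorem 3 is proved. ∎

## 4 Matching algorithms

By Section 1.1, it suffices to solve the weighted versions of SFVS, SOCT and SECT.

### 4.1 Acyclic runs

A *system* gives each node $t$ of the decomposition a set of *states*, and each state $\sigma$ a set $N(\sigma)$ of *points*. It also lists *transitions*. A transition $\tau$ goes from a state $\sigma$ of a node $t$ to a state $\sigma^+$ of $t^+$. It has a cost, a multiset $E_\tau$ of edges on $N(\sigma)$, and a partial injection from $N(\sigma)$ to $N(\sigma^+)$. All these objects will have descriptions of length $k^{O(1)}$.

A *run* chooses a state at each node and, on each edge of the tree, a transition between the chosen states. Its cost is the total cost of its transitions. Its *graph* is obtained from the points of the chosen states and the edges $E_\tau$ by identifying points along the injections. Two points of the same state are never identified. The run is *acyclic* if its graph is a forest.

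The next lemma is a form of the rank-based approach [2], with the exterior algebra argument used for representative families [7].

**Lemma 6.** *The minimum cost of an acyclic run can be computed in time $k^{O(1)}\sum_\tau 2^{O(|N(\sigma)|+|N(\sigma^+)|)}$, in addition to the time for listing the system.*

*Proof.* Consider an acyclic partial run on the subtree of $t$, ending in the state $\sigma$. Summarize it by its cost and by a forest $A$ on $N(\sigma)$ recording which points it connects. The rest of a run meets it only in $N(\sigma)$. If the rest is acyclic and has summary $A'$, then the whole run is acyclic if and only if the multiset union $A\uplus A'$ is a forest.

Let $\omega(A)=\bigwedge_{xy\in A}(x+y)$ in the exterior algebra of $\mathbb F_2^{N(\sigma)}$, which has dimension $2^{|N(\sigma)|}$. A multiset of edges is a forest exactly when its incidence vectors are linearly independent. So $A\uplus A'$ is a forest if and only if $\omega(A)\wedge\omega(A')\neq0$.

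To *reduce* a family of summaries, scan it by nondecreasing cost. Keep $A$ only if $\omega(A)$ is outside the span of the vectors already kept. At most $2^{|N(\sigma)|}$ summaries remain. By linearity, if a discarded summary is compatible with $A'$, then so is a kept summary of no larger cost.

Now proceed bottom-up. For each state and each child, push the kept summaries of the child through all transitions into that state, discard those that create a cycle, and reduce. If there are two children, combine the two resulting families pairwise, discard cycles, and reduce again. Each candidate takes time $k^{O(1)}2^{O(|N(\sigma)|+|N(\sigma^+)|)}$. The combination step is charged to one transition into the state. ∎

In both systems below, a state of $t$ includes a set $Y\subseteq B_t$ of surviving vertices, and it can be restricted to any subset of $B_t$. There is a transition from $\sigma$ to $\sigma^+$ exactly when their restrictions to $B_t\cap B_{t^+}$ agree. Its cost is the weight of $B_t\setminus(B_{t^+}\cup Y)$.

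A run thus defines a deletion set $X$ whose weight is the cost of the run. Since one of the two bags contains the other, a transition is determined by the state of the larger bag.

### 4.2 The partition problems

A state for SFVS is a set $Y\subseteq B_t$ with a partition of $Y$ into *classes*. If the edge assigned to $t$ has both ends in $Y$ and is not an $S$-edge, we require its ends to lie in the same class.

The points are the classes, and a transition matches classes that share a vertex. If the edge assigned to $t$ is an $S$-edge with both ends in $Y$, then $E_\tau$ consists of one edge between the classes of its ends. Otherwise $E_\tau$ is empty.

**Correctness.** A run maps each vertex of $G-X$ to a vertex of the graph of the run. The $S$-edges of $G-X$ correspond bijectively to the edges of that graph, and all other edges are collapsed. An $S$-cycle would give a nonempty closed trail. So acyclic runs yield solutions.

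Conversely, let $X$ be a solution. All $S$-edges of $G-X$ are bridges. Hence they form a forest $F$ on the components of the graph obtained by removing them. The traces of these components on the bags define a run. Its graph has a homomorphism to $F$ that is injective on edges, so the run is acyclic.

**Running time.** A state can be viewed as a partition of $B_t$ plus one extra element, whose class collects the deleted vertices. Let $M=k+2$. By Lemma 6, the time per node is $k^{O(1)}\sum_\pi C^{|\pi|}$ for some constant $C$, where $\pi$ ranges over the partitions of an $M$-element set.

These sums have exponential generating function $\exp(C(e^x-1))$. Evaluating it at $x=\ln M-\ln\ln M$ gives
$$\sum_\pi C^{|\pi|}\le \frac{M!}{x^{M}}\exp\Big(\frac{CM}{\ln M}\Big)=\Big(\frac{(1+o(1))\,k}{e\ln k}\Big)^k .$$
Polynomial factors in $k$ and additive constants in the width are absorbed by the $o(1)$ term. This proves the first item of Theorem 1.

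### 4.3 The parity problems

The first part of the next lemma is from [1], and the second is a variant of a characterization in [9].

**Lemma 7.** *Let $Q$ be a block containing an $S$-edge.*

1. *If $Q$ has no odd $S$-cycle, then $Q$ is bipartite.*
2. *If $Q$ has no even $S$-cycle, then $V(Q)$ has a 2-coloring with at most one monochromatic edge and with no $S$-cycle made of bichromatic edges.*

*Proof.* Let $e=uv$ be an $S$-edge, and assume that $Q$ is not a single edge. In both cases, all $u$–$v$ paths of $Q-e$ have the same parity.

Let $C$ be a cycle of $Q-e$. By Menger's theorem there are two disjoint, possibly trivial, paths from $\{u,v\}$ to $C$, and they avoid $e$. Each of the two arcs of $C$ between their ends completes them to a $u$–$v$ path. So the arcs have the same parity and $C$ is even.

Thus $Q-e$ has a proper 2-coloring. In the first case $e$ is bichromatic. In the second case $e$ is monochromatic, and $Q-e$ has no $S$-cycle because such a cycle would be even. ∎

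**States.** A state consists of a set $Y\subseteq B_t$ and a family of *pieces*. These are subsets of $Y$ of size at least two, whose incidence graph with $Y$ is a forest. Each piece is *plain* or *special*, and carries its own 2-coloring and its own partition into *classes*.

If the edge $uv$ assigned to $t$ has both ends in $Y$, we require that some piece $P$, necessarily unique, contains $u$ and $v$. We then say that $uv$ *lies in* $P$, and we further require the following.

- If $P$ is plain, then $uv$ is not an $S$-edge.
- For SOCT, if $P$ is special, then $uv$ is bichromatic in $P$.
- For SECT, if $P$ is special and $uv$ is bichromatic and not an $S$-edge, then $u$ and $v$ lie in the same class of $P$.

To restrict a state to a set $Z$, intersect everything with $Z$ and discard the pieces left with fewer than two vertices.

**Points and edges.** The points are the vertices of $Y$, the pieces $P$, one extra point $P^*$ per piece, and the classes of each piece. A transition matches the points that survive the restriction to $B_t\cap B_{t^+}$ and coincide there, with $P^*$ following $P$. The multiset $E_\tau$ contains:

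- **(E1)** an edge $vP$ for each incidence $v\in P$ that does not survive the restriction;
- **(E2)** for SECT, the edge $PP^*$, if the edge assigned to $t$ lies in a special piece $P$ and is monochromatic;
- **(E3)** for SECT, an edge between the classes of its ends, if the edge assigned to $t$ lies in a special piece and is a bichromatic $S$-edge.

**Acyclic runs yield solutions.** In a run, pieces are identified into *global pieces*. Each global piece $\mathbf P$ is present on a subtree of the decomposition and has a fixed type.

Suppose that $v$ belongs to $\mathbf P$ at some node. The nodes where $\mathbf P$ is present and the bag contains $v$ form a subtree. Throughout this subtree $v$ belongs to $\mathbf P$, with the same color and the same class in the graph of the run. Rule (E1) creates the edge $v\mathbf P$ exactly once, at the top of this subtree.

Let the run be acyclic. Every edge of $G-X$ lies in one global piece. We claim that all edges of a cycle lie in the same one. Otherwise, two consecutive edges at some vertex $v$ lie in different global pieces $\mathbf P,\mathbf P'$. The rest of the cycle then gives a walk from $\mathbf P$ to $\mathbf P'$ that avoids $v$ in the graph of the run, contradicting acyclicity.

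So every $S$-cycle lies in one special global piece. For SOCT it is properly colored, hence even. For SECT, rule (E2) allows at most one monochromatic edge in the piece. The cycle must use such an edge, since otherwise it would give a nonempty closed trail of (E3) edges. A cycle with exactly one monochromatic edge is odd. In both cases $X$ is a solution.

**Solutions yield acyclic runs.** Let $X$ be a solution. Declare a block of $G-X$ special if it has an $S$-edge, and color it by Lemma 7. The other blocks are plain and colored arbitrarily. The classes of a block are the components formed by its bichromatic edges that are not $S$-edges. At a node $t$, take as pieces the traces of the blocks with at least two vertices in $B_t$. This defines a run.

The nodes whose bags contain at least two vertices of a block $Q$ form a subtree. Indeed, a bag lying between two of them and containing at most one vertex of $Q$ would separate two vertices of $Q$. Hence each block gives at most one global piece.

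The (E1) edges therefore form a subgraph of the vertex–block incidence forest. Each (E2) edge is pendant. The (E3) edges involve only class points. By Lemma 7, the bichromatic $S$-edges of a block form a forest on its classes, and the (E3) edges map injectively into these forests. So the run is acyclic.

**Running time.** Since pieces have size at least two and the incidence graph is a forest, a state has at most $|Y|$ pieces and $2|Y|$ incidences.

Encode a state $\sigma$ by a forest $D(\sigma)$ with one node per vertex, incidence, class and piece. An incidence $(v,P)$ is adjacent to $v$ and to the class of $v$ in $P$, and each class is adjacent to its piece. This forest has at most $6|Y|$ nodes.

After rooting it, we can describe the state by a parenthesis word, $O(1)$ bits per node for kinds, types and colors, and the list of the vertices of $Y$ in preorder. So there are $2^{O(k)}(k+1)!$ states, and they can be listed within the same bound. Each has $O(k)$ points. Lemma 6 now gives the second item of Theorem 1. ∎

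## 5 Reductions back to 3-SAT

**Theorem 8.** *Given an unweighted instance of one of the seven problems with a path decomposition of width $k$, one can build in polynomial time an equivalent 3-CNF formula with a path decomposition of width $k\log k+O(k+\log n)$.*

*Proof.* By Section 1.1, it suffices to treat SOCT and SECT with weights in $\{1,\infty\}$. We first give a nondeterministic polynomial-time algorithm that uses $k\log k+O(k+\log n)$ bits of memory. It guesses a run of the system of Section 4.3 along the path, and keeps its cost in a counter.

*The stored forest.* The algorithm needs the current state $\sigma$. It also needs to know which current points are connected in the part of the graph of the run built so far. It stores both in a graph $D^+$, obtained from $D(\sigma)$ as follows.

- A bit on each piece $P$ records whether $PP^*$ has been created.
- For each built component containing at least two current vertices or pieces, a new node is made adjacent to them.
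- For each built component containing current classes, a new node is inserted between these classes and their piece. They have a common piece by rule (E3).

If the run is acyclic, then $D^+$ is a forest. To see this, contract each piece with its incidence, class and inserted nodes, which together form a tree. What remains are stars representing the components already built, and the current incidences, which are edges that the run has yet to create.

The algorithm may therefore reject whenever a created edge closes a cycle, a requirement on the state fails, or $D^+$ would contain a cycle. The forest $D^+$ has $O(k)$ nodes. We store its *shape*, that is, the parenthesis word and $O(1)$ bits per node. We also store an array of at most $k+1$ vertex labels in preorder, each identifying a vertex of the bag with $\lceil\log(k+1)\rceil$ bits.

*Updating in place.* The next state is determined by the current one unless a vertex $v$ is introduced. In that case, guess whether $v$ survives, which pieces and classes it joins, and which pairs $\{u,v\}$ become pieces, with their types, colors and classes. This takes $O(1)$ bits per node.

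Each node of the new forest can be named by an old node, or by $v$, and a tag of constant size. Whether a name is used, and whether two names are adjacent, is decided by graph searches in the old shape. These searches need only the guessed bits and the positions of the forgotten vertex and of the ends of the assigned edge. They use $O(1)$ bits per node.

With $O(k)$ extra bits we can thus traverse the new forest, write its shape, and compute the new position of any given label. We then permute the array in place by following the cycles of the permutation, using one mark bit per label.

*The formula.* We apply the Cook–Levin construction in the manner of Iwata and Yoshida [8]. The algorithm has $s=k\log k+O(k+\log n)$ memory bits, accessed one at a time, and $O(\log n)$ control bits. Introduce variables for all these bits at every step.

The correctness of a step is a conjunction of constraints, each involving the old and new control bits and the old and new value of one memory bit. Keep both sets of control bits in the bag, and replace the old memory bits by the new ones, one at a time. This gives a path decomposition of width $s+O(\log n)$.

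Each constraint has $O(\log n)$ variables, so it can be written as polynomially many clauses. Splitting these into clauses of length three adds $O(\log n)$ to the width. ∎

*Proof of Theorem 2.* In Theorem 3 we have $k\log k=(1+o(1))p$, and the instance has size $2^{o(k)}|\varphi|^{O(1)}$. Hence an algorithm for $\Pi$ as in item 1 or 2 refutes the pw-ETH or the pw-SETH, respectively. An algorithm as in item 3 decides $\varphi$ in time $2^{p-\varepsilon k+o(k)}|\varphi|^{O(1)}$, so we can take $\delta=\varepsilon/2$.

Conversely, apply a 3-SAT algorithm to the formula of Theorem 8. Time $2^{o(p)}|\varphi|^{O(1)}$ gives time $2^{o(k\log k)}n^{O(1)}$ for $\Pi$. Time $2^{(1-\varepsilon)p}|\varphi|^{O(1)}$ gives time $2^{(1-\varepsilon)k\log k+O(k)}n^{O(1)}$, which is at most $2^{(1-\varepsilon/2)k\log k}n^{O(1)}$. ∎
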